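# Cameron–Liebler sets from regular ovoids: a short proof by point weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boeck, D'haeseleer and Rodgers constructed Cameron–Liebler sets of generators in finite polar spaces from regular ovoids. We prove their theorem with one double count, which writes the characteristic function as a sum of point weights. The proof uses no eigenvalues, and it also applies to symplectic and elliptic polar spaces. We also give a short proof of their second construction, in the Klein quadric.

## 1. Introduction

### Definitions

Dimensions are vector space dimensions, and $[k]=(q^k-1)/(q-1)$. Let $\mathcal P$ be a finite classical polar space over $\mathbb F_q$ of rank $n$ and parameter $e$. Its *subspaces* are the totally singular (or isotropic) subspaces, and its *generators* are those of dimension $n$. Each $(n-1)$-space lies in $q^e+1$ generators. There are $\prod_{i=0}^{n-1}(q^{e+i}+1)$ generators [1, §9.4], and a given point lies in a fraction $1/\theta(\mathcal P)$ of them, where
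$$\theta(\mathcal P)=q^{n+e-1}+1 .$$

Given real weights $w$ on the points, write $w(X)=\sum_{p\subseteq X}w(p)$. A function on the $k$-spaces, $k\ge1$, has *degree one* if it is of the form $X\mapsto w(X)$. These functions form a vector space containing the constants.

A set $\mathcal L$ of generators is a *degree one Cameron–Liebler set* if its characteristic function $\mathbf 1_{\mathcal L}$ has degree one [4, 7]. It is then also a Cameron–Liebler set in the wider sense of [6]. Its *parameter* is $|\mathcal L|$ divided by the number of generators through a point. Averaging over the generators $\pi$ gives
$$\sum_p w(p)=\theta(\mathcal P)\cdot\operatorname{mean}_\pi w(\pi). \tag{1}$$
So the parameter is the total weight of any $w$ that represents $\mathbf 1_{\mathcal L}$.

An *$(m,d-1)$-ovoid* of a polar space of rank $d\geq2$ is a set $M$ of $(d-1)$-spaces such that every generator contains exactly $m$ of them. In [5, Definition 5.11], the *regular* ovoids *of type 1* are those with $\mathbf 1_M\in V_{0,0}\oplus V_{1,1}$. Here $V_{0,0}$ consists of the constants, and $V_{1,1}$ is defined as a subspace of the image of the incidence map from points to $(d-1)$-spaces. So $\mathbf 1_M$ has degree one by definition. This is the only consequence of regularity that we need.

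### The known theorem

**Theorem A** (De Boeck, D'haeseleer and Rodgers [5, Theorem 6.2]). *Let $\mathcal P$ have rank $d+2\ge4$ and parameter $e\le1$. Let $W$ be a subspace of codimension $3$ in the ambient vector space, meeting $\mathcal P$ in a polar space $\mathcal P'$ of rank $d$ and parameter $e+1$. Let $M$ be a regular $(m,d-1)$-ovoid of type 1 in $\mathcal P'$. Then the generators $\pi$ of $\mathcal P$ with $\pi\cap W\in M$ form a degree one Cameron–Liebler set with parameter $mq^{e+1}(q-1)$.*

The proof in [5] has three stages. First, intersection numbers of $M$ are derived from eigenvalues of the association scheme on $(d-1)$-spaces. Next, the neighbours of a generator in the constructed set are counted in three cases, using quotients of rank three. Finally, the characterisation of Cameron–Liebler sets by intersection numbers [4, Theorem 3.1] is applied. Ihringer and Rodgers [9, Theorem 7.2] restate the case $d=3$ and use it to obtain further examples. I know of no other proof.

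### What is new

Section 2 replaces all three stages by one identity. It proves the following more general statement.

**Theorem 1.** *Let $\mathcal P$ be any finite classical polar space of rank $n$. Let $W$ be a subspace of codimension $n-d+1$ in the ambient vector space, meeting $\mathcal P$ in a polar space $\mathcal P'$ of rank $d\ge2$. Let $M$ be an $(m,d-1)$-ovoid of $\mathcal P'$ such that $\mathbf 1_M$ has degree one. Then*
$$\mathcal L=\{\pi \text{ a generator of }\mathcal P:\ \pi\cap W\in M\}$$
*is a degree one Cameron–Liebler set with parameter $mq^{1-d}\bigl(\theta(\mathcal P)-\theta(\mathcal P')\bigr)$.*

In Theorem A we have $n=d+2$ and $\theta(\mathcal P)-\theta(\mathcal P')=q^{d+e}(q-1)$, so it is a special case.

The later sections are not needed for this proof. In [5] the hypothesis on $M$ is also expressed by intersection numbers, and Section 3 shows by elementary counting that this form is equivalent to ours. Section 4 treats non-triviality and gives examples in $W(5,q)$ and $Q^-(7,q)$, which Theorem A does not cover. Section 5 treats the other construction of [5].

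The viewpoint of degree one functions is that of Filmus and Ihringer [7]. The closest precedent I know for our argument is in [9, Section 3]. There, regular sets of lines in rank three are obtained by adding the line pencils on an $m$-ovoid of a subquadrangle and subtracting $m$ times the line set of that subquadrangle.

## 2. Proof of Theorem 1

Put $c=m/q^{d-1}$. Since $\mathbf 1_M-c$ has degree one, there are weights $v$ on the points of $\mathcal P'$ with
$$c+v(\sigma)=\mathbf 1_M(\sigma)\qquad\text{for every $(d-1)$-space $\sigma$ of }\mathcal P'. \tag{2}$$
Sum (2) over the $[d]$ hyperplanes of a generator $G$ of $\mathcal P'$. Each point of $G$ lies in $[d-1]$ of them, so
$$[d]\,c+[d-1]\,v(G)=m=q^{d-1}c .$$
As $[d]-q^{d-1}=[d-1]\neq0$, this says that
$$c+v(G)=0\qquad\text{for every generator $G$ of }\mathcal P'. \tag{3}$$

Give weight $0$ to the points of $\mathcal P$ outside $W$. For a generator $\pi$ of $\mathcal P$, the space $\pi\cap W$ has dimension at least $n-(n-d+1)=d-1$. Its dimension is at most $d$, because it is a subspace of $\mathcal P'$. Hence (2) and (3) give
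$$\mathbf 1_{\mathcal L}(\pi)=c+v(\pi\cap W)=c+v(\pi),$$
so $\mathbf 1_{\mathcal L}$ has degree one.

By (1) in $\mathcal P$, the constant $c$ has total weight $c\,\theta(\mathcal P)$. By (3) and (1) in $\mathcal P'$, the total weight of $v$ is $-c\,\theta(\mathcal P')$. The parameter is the sum of these two numbers. $\square$

## 3. The hypothesis in counting form

In this section all subspaces belong to a polar space $\mathcal P'$ of rank $d\ge2$, with $t+1$ generators through each $(d-1)$-space. Let $M$ be an $(m,d-1)$-ovoid and put $f=\mathbf 1_M$. For a $(d-1)$-space $\sigma$, let $N(\sigma)$ be the number of $\rho\in M$ such that $\dim(\rho\cap\sigma)=d-2$ and $\rho,\sigma$ lie in no common generator. Put
$$N_0(\sigma)=t(q-1)\bigl(m-f(\sigma)\bigr)+tq\,[d-1]\,f(\sigma).$$
With $t=q^{e+1}$, the condition $N=N_0$ is the description of $M$ given in [5, Example 6.1].

**Proposition 2.** *The following are equivalent:*

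* (a) *$f$ has degree one;*
* (b) *$N(\sigma)=N_0(\sigma)$ for every $(d-1)$-space $\sigma$;*
* (c) *$N(\sigma)=N_0(\sigma)$ for every $\sigma\in M$.*

*Proof.* The letters $\tau,\sigma,G$ denote subspaces of dimensions $d-2,d-1,d$. For $X\subseteq G$, let $k(X,G)$ be the number of $\rho\in M$ with $X\subseteq\rho\subset G$. Let $\bar k(\tau)$ be the mean of $k(\tau,G)$ over the $(t+1)(tq+1)$ generators through $\tau$. Then $\tau$ lies in $(tq+1)\bar k(\tau)$ members of $M$.

For $\sigma\subset G$, counting the members of $M$ through the hyperplanes of $\sigma$ gives
$$\begin{aligned}
\sum_{\tau\subset\sigma}k(\tau,G)&=[d-1]f(\sigma)+\bigl(m-f(\sigma)\bigr),\\
(tq+1)\sum_{\tau\subset\sigma}\bar k(\tau)&=[d-1]f(\sigma)+(t+1)\bigl(m-f(\sigma)\bigr)+N(\sigma).
\end{aligned}$$
Therefore
$$(tq+1)\sum_{\tau\subset\sigma}\bigl(k(\tau,G)-\bar k(\tau)\bigr)=N_0(\sigma)-N(\sigma). \tag{4}$$

*(a) implies (b).* Let $f(\sigma)=u(\sigma)$ for point weights $u$. Summing over all hyperplanes of $G$ gives $u(G)=m/[d-1]$. Summing over the $q+1$ hyperplanes of $G$ through $\tau$ gives $k(\tau,G)=u(G)+q\,u(\tau)$. This does not depend on $G$, so the left side of (4) vanishes.

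Clearly (b) implies (c).

*(c) implies (a).* Sum (4) over all pairs $\sigma\subset G$ with $\sigma\in M$. This yields
$$0=\sum_{\tau\subset G}k(\tau,G)\bigl(k(\tau,G)-\bar k(\tau)\bigr)=\sum_{\tau\subset G}\bigl(k(\tau,G)-\bar k(\tau)\bigr)^2,$$
where both sums run over all incident pairs $(\tau,G)$. Hence $k(\tau,G)=\bar k(\tau)$ for every such pair.

Now let $p$ be a point with $p\subseteq\sigma\subset G$. Sort the members $\rho\ne\sigma$ counted by $k(p,G)$ according to $\tau=\rho\cap\sigma$. This gives
$$k(p,G)=f(\sigma)+\sum_{\tau:\ p\subseteq\tau\subset\sigma}\bigl(\bar k(\tau)-f(\sigma)\bigr),$$
where the sum is empty if $d=2$. So $k(p,\cdot)$ agrees on any two generators through $p$ that share a hyperplane.

Any two generators $G\neq G'$ through $p$ are joined by such steps. Indeed, for a point $z$ of $G'$ outside $G$, replacing $G$ by $\langle z,G\cap z^\perp\rangle$ enlarges $G\cap G'$. Thus $r(p):=k(p,G)$ depends only on $p$.

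Finally, for $\sigma\subset G$,
$$r(\sigma)=\sum_{\rho\in M,\ \rho\subset G}[\dim(\rho\cap\sigma)]=m[d-2]+q^{d-2}f(\sigma).$$
So $f$ has degree one. $\square$

The weights in Section 2 can now be written explicitly: $v(p)=(q\,r(p)-m)/q^{d-1}$.

The function $r$ also gives the classification in [5, Theorem 5.16]. For $d=3$, another short proof is in [9, Section 3].

**Corollary 3.** *If $d\ge3$, $m=1$ and $f$ has degree one, then $M$ is the set of generators of an embedded polar space of rank $d-1$, whose parameter exceeds that of $\mathcal P'$ by one.*

*Proof.* The set $S=\{p:r(p)=1\}$ meets each generator exactly in its member of $M$. So any pairwise collinear points of $S$ lie in a member of $M$. In particular, $S$ contains every line of $\mathcal P'$ through two of its points. It therefore inherits the one-or-all axiom, and its maximal singular subspaces are the members of $M$.

Each $p\in S$ lies outside some generator, and hence outside some member of $M$. By maximality of that member, $p$ is not collinear with all its points. Thus $S$ is a non-degenerate polar space of rank $d-1$. Each of its $(d-2)$-spaces has $\bar k=1$, and so lies in $tq+1$ members of $M$.

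As in [5], $S$ is classical by the theorem of Buekenhout and Lefèvre: a non-degenerate polar space of rank at least two whose lines are full lines of a finite projective space is classical (see [8, Chapter 26]). $\square$

## 4. Non-triviality and further examples

The basic trivial Cameron–Liebler sets are the *point-pencils* (all generators through a point $p$) and the generator sets of non-degenerate hyperplane sections of the same rank. Each is the set $T_H$ of generators in a hyperplane $H$, with $H=p^\perp$ for a pencil. In both cases, every subspace of $\mathcal P$ inside $H$ lies in a member of $T_H$. For completeness we recall the argument of [5, Theorems 6.4 and 6.5], which carries over to our setting.

**Lemma 4.** *In Theorem 1, suppose that $T_H\subseteq\mathcal L$. Then $H$ meets $\mathcal P'$ in a non-degenerate polar space of rank $d-1$, all of whose generators belong to $M$. This cannot happen if $\mathcal P'$ is elliptic or symplectic.*

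*Proof.* A subspace of $\mathcal P'$ inside $H$ lies in some $\pi\in T_H$, and hence in $\pi\cap W\in M$. So $H$ contains no generator of $\mathcal P'$, and every $(d-1)$-space of $\mathcal P'$ in $H$ belongs to $M$.

By the standard list of hyperplane sections, the only sections containing no generator are
$$Q(2d-2,q)\subset Q^+(2d-1,q),\quad Q^-(2d-1,q)\subset Q(2d,q),\quad H(2d-2,q)\subset H(2d-1,q).\qquad\square$$

So in Theorem A, $\mathcal L$ contains no point-pencil unless $M$ contains the generator set of an embedded polar space of rank $d-1$ and parameter $e+2$. It never contains a basic set of the second kind, since these occur there only for parabolic $\mathcal P$, when $\mathcal P'$ is elliptic.

Theorem 1 also applies in codimension two, for every type of polar space. Let $\mathcal P$ have rank $d+1$ and parameter $e$, and let $W=\langle a,b\rangle^\perp$ for non-collinear points $a,b$. Then $\mathcal P'$ has rank $d$ and the same type as $\mathcal P$, and $\mathcal L$ has parameter $mq^e(q-1)$.

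**Corollary 5.** *For odd $q$, the polar spaces $W(5,q)$ and $Q^-(7,q)$ have degree one Cameron–Liebler sets with parameters $q(q^2-1)/2$ and $q^2(q^2-1)/2$, respectively, that contain none of the sets $T_H$.*

*Proof.* For odd $q$, both $W(3,q)$ [2] and $Q^-(5,q)$ [3] have a set of points meeting every line in exactly $(q+1)/2$ points. Every function on points has degree one. Apply the codimension two construction with $d=2$, and then Lemma 4. $\square$

## 5. The Klein quadric

Let $q$ be odd, and let $\eta$ be the quadratic character of $\mathbb F_q$, with $\eta(0)=0$. On $\mathrm{PG}(3,q)$ consider the form $Q=X_0X_1+X_2X_3$, with polarity $\perp$. By the Klein correspondence, the points of $Q^+(5,q)$ are the lines of $\mathrm{PG}(3,q)$, and its generators are the points and planes of $\mathrm{PG}(3,q)$. Define a function $s$ on these generators by
$$s(y)=\eta(Q(y)),\qquad s(y^\perp)=\eta(-1)\,s(y)\qquad(y\text{ a point of }\mathrm{PG}(3,q)).$$

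**Theorem B** ([5, Theorem 3.7 and Proposition 3.9]). *The sets $s^{-1}(1)$, $s^{-1}(-1)$ and $s^{-1}(0)$ are degree one Cameron–Liebler sets with parameters $q(q-1)/2$, $q(q-1)/2$ and $q+1$. The first two contain no point-pencil.*

According to [5], these sets first appeared in D'haeseleer's thesis. The proof in [5] uses a $5\times6$ tactical decomposition for each residue of $q$ modulo $4$. We keep only its description of the tangent lines, and treat both residues together.

*Proof.* For a point $z$ of the quadric, the form induced on $z^\perp/z$ is $XY$ in suitable coordinates. The lines meeting the quadric only in $z$ are the tangents $\ell_a=\langle z,(1,a)\rangle$ with $a\neq0$. Every point of $\ell_a$ other than $z$ has $s=\eta(a)$, and $\ell_a^\perp=\ell_{-a}$.

Give each tangent $\ell_a$ the weight $w(\ell_a)=\eta(a)$, and give all other lines weight $0$. Then $w(\ell^\perp)=\eta(-1)w(\ell)$ for every line $\ell$.

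The weights through a point of the quadric sum to $\sum_a\eta(a)=0$. In particular, the total weight is $0$. A point $y$ off the quadric lies on $q+1$ tangents, which join it to the conic in $y^\perp$, and each has weight $s(y)$. So the weights through any point $y$ sum to $(q+1)s(y)$. Applying $\perp$, the weights in the plane $y^\perp$ sum to $(q+1)s(y^\perp)$. Hence $s$ has degree one, with total weight $0$.

Next fix one regulus of the quadric. Each point of the quadric and each tangent plane is incident with exactly one of its $q+1$ lines. The other points and planes are incident with none. Hence $1-s^2$ has degree one, with total weight $q+1$.

By (1), the constant $1$ has total weight $q^2+1$. So the characteristic functions $(s^2\pm s)/2$ of $s^{-1}(\pm1)$ have degree one and total weight $(q^2-q)/2$.

A point-pencil inside $s^{-1}(\pm1)$ would give a line of $\mathrm{PG}(3,q)$ on whose points $s$ is a non-zero constant. This is impossible, because an anisotropic binary quadratic form over $\mathbb F_q$ represents every non-zero element. $\square$
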